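\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cT{\mathcal T}
\def\cZ{\mathcal Z}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\def\GL{{\rm GL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Asymptotically optimal partitions of Grassmannians\\ into subspace codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We colour the powers $J_q(n,m,t)$ of the Grassmann graphs. For every $n \ge 2m$, if $t \le m/3$ or $m \le 3$, the chromatic number is shown to be $(1+o(1))q^{(n-m)(m-t)}$ as $q \to \infty$, which matches the clique bound. In particular, in every dimension, the subspaces of a given dimension can be partitioned into an asymptotically least possible number of partial spreads.
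\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $1 \le t < m < n$. The graph $J_q(n,m,t)$ has as vertices the $m$--dimensional subspaces of $\GF(q)^n$, two distinct vertices being adjacent if they meet in dimension at least $t$. For $t = m-1$ it is the {\em Grassmann graph} $J_q(n,m)$. Its chromatic number $\chi_q(n,m,t)$ is the least number of constant--dimension codes of minimum subspace distance at least $2(m-t+1)$ into which the Grassmannian can be partitioned. By duality it is enough to consider $n \ge 2m$, and we do so throughout. The vertices through a fixed $t$--dimensional subspace form a clique, so that
\begin{equation}\label{clique}
\chi_q(n,m,t) \ge \gauss{n-t}{m-t} \ge q^{(n-m)(m-t)} .
\end{equation}
If $t = 1$, the colour classes are partial spreads, and the first inequality is an equality precisely when a {\em parallelism} exists.

D'haeseleer and Taranchuk \cite{DT} proved that $\chi_q(n,m,m-1) \le (q^n-1)/(q-1)$; see \cite{HKT} for further results when $q=2$. D'haeseleer, Pavese, Santonastaso and Taranchuk \cite{DPST} showed that $\chi_q(n,m,t)$ is at most $q^{(n-m)(m-t)}$ times the chromatic number of the corresponding power of the Johnson graph, a factor of order $n^{m-t}$. They asked whether this factor can be reduced, or removed, in some range of the parameters. Here we remove it by showing that, for fixed $n,m,t$ and $q \to \infty$,
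\begin{equation}\label{main}
\chi_q(n,m,t) = (1+o(1))\, q^{(n-m)(m-t)} \qquad \mbox{whenever } t \le m/3 \mbox{ or } m \le 3 ,
\end{equation}
see Theorems \ref{large}, \ref{lines} and \ref{planes}. Nothing is required of $n$ beyond $n \ge 2m$. Thus the leading term is determined for all partitions into partial spreads, and for all Grassmann graphs of diameter at most three. The remaining values of $t$ are not settled here.

For lines, $\chi_q(n,2,1)$ is the chromatic index of $\PG(n-1,q)$. Its exact value is known if $n$ is a power of $2$ \cite{B,D}, if $q=2$ \cite{Ba,M}, and if $n$ is even and $q \in \{3,4,8,16\}$ \cite{XF}. The recursion of Xu and Feng \cite{XF} for odd $n$ starts from $\PG(4,q)$, where they give the lower bound $q^3+q^2+2q+2$, whereas the upper bound of Beutelspacher, Jungnickel and Vanstone \cite{BJV} is $2q^3+4(q^2+q+1)$. We lower the latter to $q^3+3q^2+3q+2$.

Some of the ideas used below come from earlier work. Passing from polynomials to fractions of bounded degree is modelled on the nonlinear codes of Elkies \cite{E}. Lemma \ref{block} refines the colouring of \cite{DPST}. Lemma \ref{norm} is a variant of the norm condition of Gow and Quinlan \cite{GQ}, on which Sheekey's twisted Gabidulin codes \cite{S} are based. Removing the codewords that satisfy a norm equation, in order to make room for others, goes back to Andr\'e \cite{A} and was applied to rank--metric codes in \cite{OO}.

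\subsection{Preliminaries}

An {\em $s$--space} is a vector space of dimension $s$ over $\GF(q)$, and $[s] = (q^s-1)/(q-1)$. Put $k = n-m \ge m$ and $F = \GF(q^k)$. Let $\Tr$ and $\Nm$ be the trace and the norm from $F$ to $\GF(q)$, and let $\bar F$ be an algebraic closure of $F$.

Let $R = F[\sigma]$ be the skew polynomial ring defined by $\sigma a = a^q \sigma$. It acts on $\bar F$ by $\sigma(x) = x^q$. For $D \ne 0$, denote by $\deg D$ and $\ord D$ the largest and the smallest exponent occurring in $D$. We use the following standard facts, see \cite{O1,O2}.
\begin{itemize}
\item[I)] The roots in $\bar F$ of a nonzero $D \in R$ form a $(\deg D - \ord D)$--space.
\item[II)] Every left ideal and every right ideal of $R$ is principal. If $B, B' \ne 0$, $RB + RB' = RG$ and $RB \cap RB' = RL$, then $\deg L = \deg B + \deg B' - \deg G$.
\item[III)] $R$ is a subring of the division ring $F((\sigma))$ of skew Laurent series, on which $\ord$ is a valuation.
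\item[IV)] If $Y \subset \bar F$ is an $s$--space, there is a unique monic $L_Y \in \bar F[\sigma]$ of degree $s$ vanishing on $Y$. Its constant term is $(-1)^s \Delta^{q-1}$, where $\Delta = \det(y_i^{q^{j-1}}) \ne 0$ for a basis $y_1, \dots, y_s$ of $Y$. If $Y \subseteq F$, then $L_Y \in R$.
\end{itemize}
A graph of maximum degree $d$ can be coloured greedily with $d+1$ colours. The following improvement is needed only for Theorem \ref{planes}.

\begin{lemma}[Alon, Krivelevich and Sudakov \cite{AKS}]\label{sparse}
If a graph has maximum degree at most $d$ and every neighbourhood spans at most $d^2/f$ edges, where $2 \le f \le d^2$, then its chromatic number is $O(d/\log f)$, with an absolute implied constant.
\end{lemma}

In both of the following sections the vertices are split into a few families, and different families are given disjoint sets of colours.

\section{The large distance case}

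Let $V = F \times F$, let $S = \{0\} \times F$ and let $Q$ be a fixed $(k-m)$--space contained in $F \times \{0\}$. We identify $\GF(q)^n$ with $V/Q$. The vertices of $J_q(n,m,t)$ then become the $k$--spaces of $V$ containing $Q$, and two of them are adjacent if they meet in dimension at least $k-m+t$.

Call a pair $(A,B)$ of elements of $R$ {\em coprime} if $BY - AX = 1$ for some $X, Y \in R$. In this case the map $(x,y) \mapsto B(y) - A(x)$ from $V$ to $F$ is onto, since it sends $(X(u),Y(u))$ to $u$. Hence
$$
Z(A,B) = \{ (x,y) \in V \;\; | \;\; B(y) = A(x) \}
$$
is a $k$--space. For $\alpha, \beta \ge 0$, let $\cZ(\alpha,\beta)$ be the set of all $Z(A,B)$, with $(A,B)$ coprime, $B \ne 0$, $\deg A \le \alpha$ and $\deg B \le \beta$. Put $\theta_r = 1 + q^k + \dots + q^{kr}$.

We begin by colouring these subspaces according to the first terms of the series $B^{-1}A$.

\begin{lemma}\label{series}
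For every $r \ge 0$, the set $\cZ(\alpha,\beta)$ can be partitioned into at most $\theta_r$ classes, so that distinct members of a class meet in dimension at most $\alpha + \beta - r$.
\end{lemma}
\begin{proof}
For each $Z$ fix a pair $(A,B)$ as above, and put $v = \ord B$ and $f = B^{-1}A \in F((\sigma))$. Then $\ord f \ge -v$. All the subspaces with $v \ge r$ form one class. If $v < r$, the class of $Z$ is specified by $v$ and by the $r-v$ coefficients of $\sigma^i$ in $f$, $-v \le i < r-2v$. This gives at most $\theta_r$ classes.

Let $Z \ne Z'$ belong to the same class, and use primes for the data of $Z'$. We first check that $f \ne f'$. Otherwise, if $BY - AX = 1$, then
$$
H = B'B^{-1} = B'B^{-1}(BY - AX) = B'Y - A'X
$$
lies in $R$, and $(A',B') = (HA,HB)$. This would give $Z \subseteq Z'$, hence $Z = Z'$.

Let $G$ and $L = CB = C'B'$ be as in II). Both $C$ and $C'$ have degree at most $\beta - \deg G$. Therefore
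$$
D = CA - C'A' = L(f-f')
$$
is a nonzero element of $R$ of degree at most $\alpha + \beta - \deg G$. If $(x,y) \in Z \cap Z'$, then $D(x) = L(y) - L(y) = 0$. If moreover $x = 0$, then $B(y) = B'(y) = 0$, and so $G(y) = 0$. By I),
$$
\dim (Z \cap Z') \le (\deg D - \ord D) + (\deg G - \ord G) \le \alpha + \beta - \ord D - \ord G .
$$
Since $G \in RB + RB'$, we have $\ord G \ge \min\{v,v'\}$. This proves the assertion if $v, v' \ge r$. If $v = v' < r$, then $\ord L \ge v$ and $\ord (f-f') \ge r-2v$, whence $\ord D + \ord G \ge (r-v) + v = r$.
\end{proof}

Every vertex that does not meet $S$ in too large a subspace is close to some $Z(A,B)$. The farther it is, the smaller the degrees of $A$ and $B$ are.

\begin{lemma}\label{near}
Assume that $2t < k$, and let $U$ be a $k$--space of $V$ with $\dim (U \cap S) \le t$. Then there are an integer $e$, $0 \le e \le t$, and a subspace $Z \in \cZ(k-1-t-e,\,t-e)$ such that $\dim (U \cap Z) \ge k-e$.
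\end{lemma}
\begin{proof}
The pairs $(A,B)$ with $\deg A \le k-1-t$ and $\deg B \le t$ form a vector space of dimension $k+1$ over $F$. Requiring that $B(y) = A(x)$ on a basis of $U$ imposes $k$ linear conditions, so there is a nonzero solution. Here $B \ne 0$. Otherwise $A \ne 0$ would vanish on the projection of $U$ to the first factor, which has dimension at least $k-t$, against I).

Write $AR + BR = CR$, $A = CA_0$, $B = CB_0$, and put $e = \deg C \le t$. The pair $(A_0,B_0)$ is coprime, and $Z = Z(A_0,B_0)$ belongs to $\cZ(k-1-t-e,t-e)$. The map $(x,y) \mapsto B_0(y) - A_0(x)$ has kernel $Z$ and sends $U$ into the space of roots of $C$, whose dimension is at most $e$.
\end{proof}

\begin{lemma}\label{move}
Let $q$ be sufficiently large in terms of $k$ and let $1 \le e \le k$. There is a set $\cT_e \subset \GL(V)$ of size at most $4(2k^2+1)\,q^{e(2k-e)}$ with the following property: if $Z$ and $U$ are $k$--spaces and $\dim (U \cap Z) \ge k-e$, then $U = \tau(Z)$ for some $\tau \in \cT_e$.
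\end{lemma}
\begin{proof}
Choose $s = 2k^2+1$ subspaces $S_1, \dots, S_s$ of dimension $k$, uniformly and independently. The probability that $S_i$ meets a given $k$--space nontrivially is at most $[k]^2/[2k] < 1/(q-1)$, and there are fewer than $4q^{k^2}$ subspaces of dimension $k$. For large $q$ we have $16q^{2k^2}(2/(q-1))^s < 1$. Hence the $S_i$ can be chosen so that any two $k$--spaces have a common complement among them.

Let $\cT_e$ consist of the maps $1+M$, where, for some $i$, the linear map $M : V \to S_i$ vanishes on $S_i$ and has rank at most $e$. For each $i$ there are at most $\gauss{k}{e} q^{ek} \le 4q^{e(2k-e)}$ such maps. If $S_i$ is a complement of both $Z$ and $U$, then $U = (1+M)(Z)$ for a unique $M : V \to S_i$ vanishing on $S_i$, and $\rk M = k - \dim (U \cap Z)$.
\end{proof}

It remains to deal with the vertices excluded from Lemma \ref{near}.

\begin{lemma}\label{block}
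The vertices $U$ with $\dim (U \cap S) \ge t+1$ can be properly coloured with $\binom{n}{m} q^{k(m-t)-1}$ colours.
\end{lemma}
\begin{proof}
Choose coordinates in $V/Q$ so that the image of $S$ is spanned by the last $k$ basis vectors. Represent $U/Q$ by a matrix in reduced row echelon form, and delete the pivot columns to obtain an $m \times k$ matrix $M_U$. If $U/Q$ and $U'/Q$ have the same pivot columns, they meet in dimension $m - \rk(M_U - M_{U'})$.

If $U/Q$ meets the image of $S$ in dimension $j \ge t+1$, then the last $j$ rows of the echelon form vanish on the first $m$ columns, and $j$ of these columns contain no pivot. Hence $M_U$ is zero on the block formed by its last $t+1$ rows and its first $t+1$ columns.

Let $\cG$ be a $kt$--space of $m \times k$ matrices whose nonzero members have rank at least $m-t+1$ \cite{De,G}. Since $kt < k(t+1)$, some nonzero linear form involving only the last $t+1$ rows vanishes on $\cG$. Its matrix of coefficients has rank at most $t+1$. After multiplying $\cG$ on the right by an invertible matrix, we may therefore assume that this form involves only the block above. Its kernel contains all the matrices $M_U$ and is a union of $q^{k(m-t)-1}$ cosets of $\cG$. Colour $U$ by its set of pivot columns and by the coset $M_U + \cG$.
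\end{proof}

The four lemmas combine as follows.

\begin{theorem}\label{large}
Let $n \ge 2m$ and $k = n-m$. If $t(3k-t) < km$, and in particular if $t \le m/3$, then
$$
\chi_q(n,m,t) = \left(1 + O(1/q)\right) q^{(n-m)(m-t)} ,
$$
where the implied constant depends only on $n$.
\end{theorem}
\begin{proof}
By \eqref{clique} only the upper bound has to be proved, and we may assume that $q$ is large. The hypothesis gives $2t < k$, for otherwise $t(3k-t) \ge 5k^2/4 > km$. By Lemma \ref{block}, the vertices with $\dim (U \cap S) > t$ need $O(q^{k(m-t)-1})$ colours. To each of the other vertices $U$ attach $e$ and $Z$ as in Lemma \ref{near}.

Fix $e$ and put $r = \max\{m-t-2e,\,0\}$. Partition $\cZ(k-1-t-e,t-e)$ by Lemma \ref{series}. Distinct members of a class meet in dimension at most
$$
k-1-2e-r \le k-m+t-1 .
$$
If $e = 0$, then $U = Z$ and we colour $U$ by its class. This is a proper colouring, with at most $\theta_{m-t} \le (1+2q^{-k})\,q^{k(m-t)}$ colours.

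If $e \ge 1$, choose $\tau \in \cT_e$ with $U = \tau(Z)$, and colour $U$ by the pair consisting of $\tau$ and the class of $Z$. Two distinct vertices of the same colour are of the form $\tau(Z)$ and $\tau(Z')$, with $Z \ne Z'$ in the same class, so they are not adjacent. The number of colours is $O(q^{e(2k-e)+kr})$. If $r = m-t-2e$, the exponent equals $k(m-t) - e^2$. Otherwise it equals $e(2k-e) \le t(2k-t)$, which is less than $k(m-t)$ by hypothesis. In either case $O(q^{k(m-t)-1})$ colours suffice. Summing over $e$ completes the proof.
\end{proof}

\begin{remark}
For $m \le 3$, Theorem \ref{large} applies to $(m,t) = (3,1)$, and it leaves the Grassmann graphs $J_q(n,2)$ and $J_q(n,3)$. These are treated next, by a different construction.
\end{remark}

\section{The case of lines and planes}

Let $m \in \{2,3\}$, $t = m-1$ and $q \ge 3$. All implied constants in this section are absolute. Let $E \subseteq F$ be an $m$--space, let $V = E \times F$ and let $S = \{0\} \times F$. For a subspace $X$ of $V$, let $W(X) \subseteq E$ be its projection to the first factor and let $P(X) = \{ y \;\; | \;\; (0,y) \in X \}$. The {\em type} of $X$ is $\dim P(X)$. We put $B_X = L_{P(X)}$, and we denote by $R_{i,j}$ the span over $F$ of $\sigma^i, \dots, \sigma^j$.

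Choose $\xi \in F^*$ with $\nu = \Nm(\xi) \ne 1$, and $z \in \bar F$ with $z^{q-1} = \xi$. Then $z \notin F$, and $Fz$ is invariant under $R$. The roots of $B_X$ lie in $F$, so $B_X$ permutes $Fz$.

\begin{lemma}\label{norm}
Let $D = \sum d_h \sigma^h \in R_{i,i+s}$ vanish on an $s$--space $Y$. Then $D = d_{i+s} \sigma^i L_Y$. Moreover,
\begin{itemize}
\item[a)] if $Y \subseteq F$, then $\Nm(d_i) = (-1)^{sk} \Nm(d_{i+s})$,
\item[b)] if $Y = Y_0 \oplus \langle z \rangle$ with $Y_0 \subseteq F$, then $\Nm(d_i) = (-1)^{sk} \nu \Nm(d_{i+s})$.
\end{itemize}
\end{lemma}
\begin{proof}
The difference $D - d_{i+s} \sigma^i L_Y$ has too many roots to be nonzero. By IV), $d_i = d_{i+s} ((-1)^s \Delta^{q-1})^{q^i}$. In the first case $\Delta \in F^*$ and $\Nm(\Delta^{q-1}) = 1$. In the second case $\Delta \in F^* z$ and $\Nm(\Delta^{q-1}) = \nu$.
\end{proof}

By I) and a comparison of dimensions, every linear map from an $s$--space $Y \subseteq F$ to $F$ is induced by exactly one element of $R_{i,i+s-1}$. It is induced by exactly one element of $R_{i,i+s}$ if a value in $Fz$ is also prescribed at $z$.

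Let $U$ be a vertex of type $j < m$. On $U$, the value $B_U(y)$ depends only on $x$, and $\dim W(U) = m-j$. Hence there is a unique
$$
A_U = a_j \sigma^j + \dots + a_{m-1} \sigma^{m-1} \in R_{j,m-1}
$$
such that $\rho_U(x,y) = B_U(y) - A_U(x)$ vanishes on $U$. Define $c(U) \in Fz$ by
$$
B_U(c(U)) = A_U(z) ,
$$
and put $\varepsilon_j = (-1)^{(m-1-j)k}$. We say that $U$ is {\em degenerate} if the kernel of $\rho_U$ in $V$ is larger than $U$. We say that $U$ is {\em exceptional} if $j \le m-2$ and $\Nm(a_j) = \varepsilon_j \nu \Nm(a_{m-1})$. Vertices of type $0$ are never degenerate.

\begin{prop}\label{regular}
The map $c$ is a proper colouring, with $q^k$ colours, of the vertices of type less than $m$ that are neither degenerate nor exceptional.
\end{prop}
\begin{proof}
Suppose that two such vertices $U \ne U'$ have the same colour $\gamma$ and meet in an $(m-1)$--space $T$ of type $i$. Each of them has type $i$ or $i+1$. There is a unique $A = \sum a_h \sigma^h \in R_{i,m-1}$ such that $\rho(x,y) = B_T(y) - A(x)$ vanishes on $T$ and at $(z,\gamma)$. If $U$ has type $i$, uniqueness gives $\rho_U = \rho$. So $U$ and $U'$ cannot both have type $i$, since they are not degenerate.

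Assume then that $U$ has type $i+1$, so that $i \le m-2$. We have $B_U = (\sigma - \mu) B_T$, where $\mu = B_T(p)^{q-1}$ and $p \in P(U) \setminus P(T)$. The polynomial
$$
D = (\sigma - \mu) A - A_U \in R_{i,m}
$$
vanishes on the $(m-i)$--space $W(T) \oplus \langle z \rangle$. Its coefficients of $\sigma^i$ and $\sigma^m$ are $-\mu a_i$ and $a_{m-1}^q$. As $\Nm(\mu) = 1$, Lemma \ref{norm} yields $\Nm(a_i) = \varepsilon_i \nu \Nm(a_{m-1})$. If $U'$ had type $i$, it would thus be exceptional. Hence $U'$ has type $i+1$ as well and, again by Lemma \ref{norm}, it gives rise to the same $D$.

If $D \ne 0$, then its coefficient $-\mu a_i$ is nonzero and determines $\mu$. It follows that $\rho_U = \rho_{U'}$, which is impossible. If $D = 0$, then $\rho_U = (\sigma - \mu)\rho$. The kernel of $\rho$ has dimension at least $m$ and does not contain $(0,p)$. So the kernel of $\rho_U$ has dimension at least $m+1$, and $U$ is degenerate, a contradiction.
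\end{proof}

Let $T$ be an $(m-1)$--space of type $0$. It is the graph over $W(T)$ of a unique $A_T \in R_{0,m-2}$, whose constant term we call $b_T$. Let $M_T$ be the scalar multiple of $L_{W(T)}$ with constant term $1$. The vertices of type $1$ through $T$ are the $[k]$ subspaces $U_p = T + \langle (0,p) \rangle$, $p \in F^*$, and
\begin{equation}\label{ext}
B_{U_p} = \sigma - \mu , \qquad A_{U_p} = (\sigma - \mu) A_T + \mu\, b_T M_T , \qquad \mu = p^{q-1} .
\end{equation}

\begin{prop}\label{exceptional}
For each $j \le m-2$, the exceptional vertices of type $j$ that are not degenerate can be properly coloured with $[k]$ colours.
\end{prop}
\begin{proof}
There are $[k]$ elements $\eta \in F$ of norm $\varepsilon_j \nu$. Colour $U$ by one of them for which $a_j = \eta\, a_{m-1}$. Since $\nu \ne 1$, Lemma \ref{norm}\,a) has the following consequence.
\begin{itemize}
\item[$(*)$] If $D \in R_{j,m-1}$ satisfies $d_j = \eta\, d_{m-1}$ and vanishes on an $(m-1-j)$--space of $F$, then $D = 0$.
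\end{itemize}
Suppose that $U \ne U'$ have colour $\eta$ and meet in an $(m-1)$--space $T$. If $T$ has type $j$, then $B_U = B_{U'}$, and $(*)$ applies to $A_U - A_{U'}$. Hence $\rho_U = \rho_{U'}$, a contradiction.

Otherwise $m = 3$, $j = 1$ and $T$ has type $0$. By \eqref{ext}, the value of $a_1 - \eta a_2$ for $U_p$ is a polynomial of degree at most one in $\mu$. It vanishes for two values of $\mu$, hence for all. Choose $p$ so that $U_p$ contains a nonzero vector $(x,0)$: any nonzero value of $A_T$ on $W(T)$ will do, and any $p$ will do if $A_T = 0$. Then $A_{U_p}(x) = 0$, so $A_{U_p} = 0$ by $(*)$, that is, $U_p = W(T) \times \langle p \rangle$. It follows that $A_T$ has rank at most one on the $2$--space $W(T)$. Thus $T$, and hence $U$, contains a nonzero vector $(x',0)$. By $(*)$ again $A_U = 0$, and $U$ is degenerate, a contradiction.
\end{proof}

Denote by $\cD_j$ the set of degenerate vertices of type $j$.

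\begin{lemma}\label{count}
Let $T$ be an $(m-1)$--space of $V$.
\begin{itemize}
\item[a)] If $T$ has type $0$, it lies in $[k-1]$ or in $[k]$ members of $\cD_1$, according as $b_T \ne 0$ or $b_T = 0$. A vertex of type $1$ contains at most one $T$ of type $0$ with $b_T = 0$.
\item[b)] If $T$ has type $1$, it lies in $(q+1)q^{k-2}$ members of $\cD_1$.
\item[c)] If $m = 3$ and $T$ has type $2$, it lies in at most $(q+1)^2 q^{k-3}$ members of $\cD_2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U$ have type $1$ and $P(U) = \langle p \rangle$. Then $U$ is degenerate if and only if $A_U(E) \subseteq B_U(F)$, and $B_U(F) = \{ u \in F \;\; | \;\; \Tr(u/p^q) = 0 \}$.

a) Fix $x \in E \setminus W(T)$. By \eqref{ext}, $U_p$ is degenerate if and only if $\Tr(b_T M_T(x)/p) = 0$, and $M_T(x) \ne 0$. This gives the first assertion. If $T$ and $T'$ have type $0$ and lie in $U$, then $A_T - A_{T'}$ maps $W(U)$ into $\langle p \rangle$, so it vanishes on an $(m-2)$--space. If $b_T = b_{T'} = 0$, then $A_T - A_{T'} \in R_{1,m-2}$, which forces $A_T = A_{T'}$.

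b) The elements $A \in R_{1,m-1}$ with $B_T(y) = A(x)$ on $T$ are those of the form $A^* + \gamma\, \sigma L_{W(T)}$, where $A^*$ is one of them and $\gamma \in F$. Since $\sigma L_{W(T)}$ maps $E$ onto a $2$--space, the condition $A(E) \subseteq B_T(F)$ consists of two independent affine equations on $\gamma$ over $\GF(q)$. For each of the $q^{k-2}$ solutions, the kernel of $B_T(y) - A(x)$ is an $(m+1)$--space meeting $S$ in dimension one. It contains $q+1$ vertices through $T$.

c) Here $A_U = a\sigma^2$, with $a \in F$. Let $Y$ be the $2$--space orthogonal to $B_T(F)$ with respect to the trace form, and let $e(a)$ be the dimension of $\{ u \in Y \;\; | \;\; \Tr(uax^{q^2}) = 0 \mbox{ for all } x \in E \}$. The kernel of $B_T(y) - ax^{q^2}$ has dimension $3 + e(a)$ and contains $[e(a)+1]$ vertices through $T$. These are degenerate only if $e(a) \ge 1$, in which case $[e(a)+1] \le (q+1)[e(a)]$. Each nonzero $u \in Y$ imposes three independent conditions on $a$, so $\sum_a [e(a)] = (q+1)q^{k-3}$.
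\end{proof}

This is already enough for lines.

\begin{theorem}\label{lines}
For $n \ge 4$ and $q \ge 3$, we have $\chi_q(n,2,1) = q^{n-2} + O(q^{n-3})$. The lines of $\PG(4,q)$ can be partitioned into at most $q^3+3q^2+3q+2$ partial spreads.
\end{theorem}
\begin{proof}
After using $q^k + [k]$ colours in Propositions \ref{regular} and \ref{exceptional}, we are left with $\cD_1$ and with the lines of $S$. By Lemma \ref{count}, a line of $\cD_1$ meets at most $(q+1)q^{k-2} + (q-1)[k-1] + [k]$ others. A line of $S$ meets at most $(q+1)[k-1]$ other lines of $S$. Hence $O(q^{k-1})$ further colours suffice.

Let $k = 3$. The points $T$ with $b_T = 0$ are those of the line $\ell = E \times \{0\}$. Colour greedily, from one set of colours, first the lines of the plane $S$, then the lines joining $\ell$ to $S$, and finally the other lines of $\cD_1$. By Lemma \ref{count}, the number of previously coloured lines met at these three stages is at most
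$$
q^2+q , \qquad (q+1) + q + (q^2+q) , \qquad (q+1) + (q^2+q-1) + q \cdot q ,
$$
respectively. So $2q^2+2q+1$ colours suffice, and the total is $q^3 + [3] + 2q^2+2q+1$.
\end{proof}

For planes, the smallest dimension calls for a separate argument.

\begin{prop}\label{six}
If $m = k = 3$, then $\cD_1$ can be properly coloured with $6q^2$ colours and $\cD_2$ with $[3]$ colours.
\end{prop}
\begin{proof}
Now $E = F$. If $U \in \cD_2$, then $A_U = 0$, since otherwise $\rho_U$ would be onto. So $U = \langle x \rangle \times P$. Two such planes are adjacent only if they have the same $\langle x \rangle$ or the same $P$, and a Latin square of order $[3]$ colours them.

Let $U \in \cD_1$ with $P(U) = \langle p \rangle$, and let $h^q = a_2$. Then $A_U - B_U h \sigma$ is a scalar multiple of $\sigma$ whose image lies in $B_U(F) \ne F$. Hence $A_U = B_U h \sigma$. After the collineation $(x,y) \mapsto (x^q,y)$, we may thus write
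$$
U = \{ (x, hx+sp) \;\; | \;\; x \in W, \; s \in \GF(q) \} , \qquad W = \{ x \in F \;\; | \;\; \Tr(wx) = 0 \} ,
$$
for some $w \in F^*$. Fix distinct $\lambda_1, \lambda_2, \lambda_3 \in \GF(q)$ and $\omega \in F \setminus \GF(q)$, and let $\Lambda$ consist of the six elements $\lambda_i$ and $\omega + \lambda_i$. If $u \in F \setminus \GF(q)$, the elements $1/(u+\lambda_i)$ form a basis of $F$. At least one of $h$ and $h+\omega$ lies outside $\GF(q)$. So there is $\lambda \in \Lambda$ such that $g = h + \lambda \ne 0$ and $\Tr(pw/g) \ne 0$. Let $\kappa$ be the multiple of $pw/g$ over $\GF(q)$ having trace $1$, and colour $U$ by $(\lambda,\kappa)$. There are $6q^2$ colours, and
\begin{equation}\label{W}
W = \{ x \in F \;\; | \;\; \Tr(\kappa g x/p) = 0 \} .
\end{equation}

Suppose that $U \ne U'$ have the same colour and meet in a line $T$. Note that $h - h' = g - g'$. If $T$ has type $1$, we may take $p = p'$. There is a nonzero $x \in W \cap W'$ with $(g-g')x = sp$, for some $s \in \GF(q)$. From \eqref{W} we get $0 = \Tr(\kappa s) = s$. Hence $g = g'$, and then $W = W'$ and $U = U'$, a contradiction.

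If $T$ has type $0$, then $W = W'$ and $\langle p \rangle \ne \langle p' \rangle$. By \eqref{W}, we can rescale $p'$ over $\GF(q)$ so that $g/p = g'/p'$. Call this element $u$. Then
$$
u(p-p')W = (g-g')W \subseteq \langle p, p' \rangle ,
$$
and equality holds by dimension. Since $p - p' \in \langle p, p' \rangle$, there is $x \in W$ with $ux = 1$. Now \eqref{W} gives $\Tr(\kappa) = 0$, a contradiction.
\end{proof}

\begin{theorem}\label{planes}
For $n \ge 6$ and $q \ge 3$, we have $\chi_q(n,3,2) = \left(1 + O(1/\log q)\right) q^{n-3}$. Moreover, $\chi_q(6,3,2) \le q^3+9q^2+3q+4$.
\end{theorem}
\begin{proof}
Propositions \ref{regular} and \ref{exceptional} use $q^k + 2[k]$ colours, and they leave $\cD_1$, $\cD_2$ and the planes of $S$. If $k = 3$, then $S$ is a single plane, and Proposition \ref{six} gives the stated bound.

Let $k \ge 4$. A plane of $S$ is adjacent to at most $[3][k-2]$ others in $S$, so these planes need $O(q^{k-1})$ colours. A plane of $\cD_1$ contains $q+1$ lines of type $1$ and $q^2$ lines of type $0$. By Lemma \ref{count}, it has at most
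$$
(q+1)^2 q^{k-2} + q^2 [k-1] + [k] = O(q^k)
$$
neighbours in $\cD_1$. A plane of $\cD_2$ contains one line of type $2$ and $q^2+q$ lines of type $1$. Each of the latter lies in $[k-1]$ planes of type $2$, so the degrees in $\cD_2$ are $O(q^k)$ as well.

The same counts show that every line lies in $O(q^{k-1})$ members of $\cD_j$, $j = 1,2$. A common neighbour of two adjacent planes $U$ and $U'$ either contains the line $U \cap U'$ or lies in the solid $U + U'$. Hence $U$ and $U'$ have at most $O(q^{k-1}) + [4] = O(q^{k-1})$ common neighbours in $\cD_j$. For large $q$, Lemma \ref{sparse} applies to $\cD_j$ with $d$ of order $q^k$ and $f$ of order $q$, and it gives a colouring with $O(q^k/\log q)$ colours. For bounded $q$ the greedy bound is already of this order.
\end{proof}

\begin{remark}
Theorems \ref{large}, \ref{lines} and \ref{planes} prove \eqref{main}, and for $t = 1$ the relative error is $O(1/q)$ for all $n \ge 2m$. Our arguments do not decide whether \eqref{main} holds when $m \ge 4$ and $t(3k-t) \ge km$. Nor do they determine the second term of the chromatic index of $\PG(4,q)$, which now lies between $q^3+q^2+2q+2$ and $q^3+3q^2+3q+2$.
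\end{remark}

\end{document}
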